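\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\ep}{\epsilon}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The mock theta function $f(q)$ without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
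\subjclass[2020]{11F37, 11L05, 11P82}

\begin{abstract}
The $n$th coefficient of Ramanujan's mock theta function $f(q)$ is given by a series of
Kloosterman sums. Ahlgren and Dunn showed that truncating this series after about $\sqrt n$
terms leaves an error $O(n^{-1/147+\ep})$ when $24n-1$ is squarefree. We give a short proof,
with $1/84$ in place of $1/147$, which uses neither a trace formula nor a bound for the
coefficients of Maass forms. Its inputs are classical identities and estimates for finite
exponential sums. We also give an elementary proof of their theorem that the series never
converges absolutely.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's third order mock theta function is
\[
f(q):=1+\sum_{n\geq1}\frac{q^{n^2}}{(1+q)^2\cdots(1+q^n)^2}=1+\sum_{n\geq1}\alpha(n)q^n .
\]
Its coefficient $\alpha(n)$ is the excess of partitions of $n$ with even rank over those with
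odd rank. Write $e(x):=e^{2\pi ix}$, let $s(d,c)$ be the Dedekind sum, and put
\[
A_c(n):=\sumstar_{d\bmod c}e^{\pi is(d,c)}e\left(-\frac{dn}c\right),\qquad
B_c(n):=(-1)^{\lfloor\frac{c+1}2\rfloor}A_{2c}\left(n-\frac{c(1+(-1)^c)}4\right),
\]
where a star restricts a sum to reduced residues. For $n\geq1$ one has the exact formula
\begin{equation}\label{eq:exact}
\alpha(n)=\frac{\pi}{(24n-1)^{1/4}}\sum_{c=1}^\infty\frac{B_c(n)}c\,
I_{\frac12}\pfrac{\pi\sqrt{24n-1}}{12c},
\end{equation}
which was conjectured by Andrews \cite{And} and established by Bringmann and Ono \cite{BO}.
Let $R(n,N)$ denote the contribution of the terms $c>N$ to the right side. Sharpening work of
Dragonette \cite{Dra}, Andrews had shown that the terms $c\leq\sqrt n$ give $\alpha(n)$ up to
$O(n^\ep)$. Ahlgren and Dunn \cite[Theorem~1.1]{AD} improved this to
$R(n,\gamma\sqrt n)\ll n^{-1/147+\ep}$ for squarefree $24n-1$. We reprove their theorem with a
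better exponent.

\begin{theorem}\label{thm:main}
Let $\gamma>0$ and $\ep>0$. If $n\geq1$ and $24n-1$ is squarefree, then
\[
R(n,\gamma\sqrt n)\ll_{\gamma,\ep}n^{-\frac1{84}+\ep}.
\]
\end{theorem}

The proof in \cite{AD} builds on work of Ahlgren and Andersen \cite{AA}. It uses two versions of
the Kuznetsov formula, three average bounds for coefficients of Maass forms, information on the
bottom of the spectrum, and Iwaniec's estimate \cite{Iwa} for sums of Kloosterman sums averaged
over the level. With similar tools Sun \cite{Sun} obtained the exponent $1/147$ for every $n$;
we do not recover that extension. For the analogous problem with the partition function,
Andersen and Wu \cite{AW} reached the saving $1/36$ by combining the Kuznetsov formula with
subconvexity bounds for $L$-functions.

Our proof has two steps. We write a block of \eqref{eq:exact} as the inner product of two
Poincar\'e series built from indicator functions of boxes. One of these is a bounded function.
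The norm of the other, taken on $\Gamma_0(24p)$, is a sum of Kloosterman sums with an elementary
weight. We then estimate that sum directly, on average over primes $p$, from Weil's bound and the
P\'olya--Vinogradov inequality. No result of \cite{AD} or \cite{Iwa} is assumed.

Several of the ideas are borrowed. Inner products of Poincar\'e series underlie the work of
Selberg and Kuznetsov on Kloosterman sums; see \cite{CPS} for a treatment on the group. Related
uses of the Cauchy--Schwarz inequality occur in the work of Venkatesh \cite{Ven} and of Grimmelt
and Merikoski \cite{GM}. Above all, the average over $p$ and the plan of
Section~\ref{sec:level} are due to Iwaniec \cite{Iwa}. That section is a shortened form of his
argument. The shortening comes from starting with an identity of Kohnen \cite{Koh}, after which
moduli sharing a factor with $24n-1$ need no separate treatment.

Ahlgren and Dunn \cite[Theorem~1.2]{AD} also confirmed the following conjecture of Andrews, using
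the equidistribution of roots of quadratic congruences to prime moduli \cite{DFI}. We show that
the double angle formula can take the place of that result.

\begin{theorem}\label{thm:abs}
For every $n\geq1$, the convergence in \eqref{eq:exact} is not absolute.
\end{theorem}

Section~\ref{sec:back} lists the results we quote, and Section~\ref{sec:mult} identifies the two
Kloosterman sums which occur. The average over $p$ is estimated in Section~\ref{sec:level}. The
two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:abs}. Implied constants may depend
on $\gamma$ and $\ep$ only, and $\ep$ may change from line to line. Throughout,
\[
D:=24n-1,\qquad \Delta:=3D,\qquad \mu:=\frac D{24},\qquad \mu_0:=-\frac1{24}.
\]
Until Section~\ref{sec:abs} we assume that $D$ is squarefree. Then $\Delta\equiv1\pmod4$ is a
fundamental discriminant, whose character is the Jacobi symbol $\chi(t):=\pfrac t\Delta$.

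\section{Background}\label{sec:back}

\subsection{Exponential sums}
Let $\tau$ be the divisor function. We often use $\sum_{j\leq J}(j,r)\leq J\tau(r)$. For the sum
$\Kl(a,b;r):=\sum^*_{y\bmod r}e((ay+b\bar y)/r)$ we have Weil's bound and the bound for
Ramanujan sums \cite[Corollary~11.12 and \S3.2]{IK}:
\begin{equation}\label{eq:weil}
|\Kl(a,b;r)|\leq\tau(r)(b,r)^{\frac12}r^{\frac12},\qquad |\Kl(0,b;r)|\leq(b,r).
\end{equation}
The P\'olya--Vinogradov inequality \cite[Theorem~12.5]{IK} says that a nonprincipal character
modulo $D$ has sum $O(\sqrt D\log D)$ over any interval. Lehmer \cite[Theorem~8]{Leh} proved that,
uniformly in $n\in\Z$,
\begin{equation}\label{eq:lehmer}
A_c(n)\ll c^{\frac12+\ep}.
\end{equation}

For an integral binary quadratic form $Q=[a,b,c]$ of discriminant $\Delta^2$, the genus character
$\chi(Q)$ is $0$ if $(a,b,c,\Delta)>1$. Otherwise it is the common value of $\chi(t)$ on the
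integers $t$ prime to $\Delta$ which $Q$ represents. Define
\[
W(m):=\sum_{\substack{b\bmod 2m\\ b^2\equiv\Delta^2\ (4m)}}
\chi\left(\left[m,b,\frac{b^2-\Delta^2}{4m}\right]\right)e\pfrac b{2m}.
\]
Let $\varepsilon_d$ be $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. Kohnen's generalization
of Sali\'e's formula \cite[Proposition~5]{Koh} (restated in \cite[\S2]{AAW}) contains the
following finite identity: for even $m>0$,
\begin{equation}\label{eq:kohnen}
\sumstar_{d\bmod 4m}\pfrac{4m}d\varepsilon_d\,e\pfrac{\Delta(d+\bar d)}{4m}=2(1+i)\sqrt m\,W(m).
\end{equation}

\subsection{The metaplectic group}
Let $G$ be the group of pairs $(g,\varphi)$, where $g=\smat abcd\in\SL_2(\R)$ and $\varphi(z)$ is
a holomorphic square root of $cz+d$ on the upper half-plane, with product
$(g,\varphi)(g',\varphi')=(gg',\varphi(g'z)\varphi'(z))$. Of the two lifts of $g$, the
\emph{principal} one is given by the principal square root. A matrix regarded as an element of $G$
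stands for this lift. Put
\[
\bn(x):=\mat1x01,\qquad \bw(c):=\mat0{-1/c}c0 .
\]
Multiplication by $\bn(x)$ on either side preserves principal lifts. Let $\Gamma_q$ be the
preimage of $\Gamma_0(q)$ in $G$, and let $\Gamma_\infty$ be the group generated by $\bn(1)$.

The rule $\eta(\sigma z)=\nu_\eta(\sigma,\varphi)\varphi(z)\eta(z)$ for Dedekind's eta function
defines a character $\nu_\eta$ of $\Gamma_1$, with $\nu_\eta(\bn(1))=e(1/24)$. For
$\sigma=\smat abcd$ with $c>0$ we have \cite[\S74]{Rad}
\begin{equation}\label{eq:eta1}
\nu_\eta(\sigma)=e\left(-\tfrac18\right)e^{-\pi is(d,c)}e\pfrac{a+d}{24c},
\end{equation}
and, if $c$ is also even \cite[\S4.1]{Kno},
\begin{equation}\label{eq:eta2}
\nu_\eta(\sigma)=\pfrac cd e\pfrac{(a+d)c-bd(c^2-1)+3d-3-3cd}{24}.
\end{equation}

\section{A multiplier on $\Gamma_0(2)$ and two Kloosterman sums}\label{sec:mult}

The function $\xi\smat abcd:=i^{\,d-1-cd/2}$ is a character of $\Gamma_0(2)$. Indeed, the product
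of $\smat ab{2k}d$ and $\smat{a'}{b'}{2k'}{d'}$ has bottom row $(2k'',d'')$, where $k''=ka'+dk'$
and $d''=2kb'+dd'$. Since $a',d,d'$ are odd and $a'd'=1+2k'b'$, we have
$k''d''\equiv2kb'+kd+k'd'\pmod 4$. Therefore
\[
d''-1-k''d''\equiv dd'-1-kd-k'd'\equiv(d-1-kd)+(d'-1-k'd')\pmod4 .
\]
So $\nu:=\xi\nu_\eta$ is a character of $\Gamma_2$. (It is the conjugate of the multiplier $\psi$
of \cite{AD}.) For even $c>0$ and $\mu'\in\{\mu_0,\mu\}$, set
\[
S(\mu',\mu,c):=\sumstar_{d\bmod c}\nu\mat abcd\,e\pfrac{\mu'a+\mu d}c .
\]
Here $a,b$ are any integers with $ad-bc=1$. Each term depends only on $d\bmod c$, because
$\nu(\bn(1))=e(-\mu')=e(-\mu)$. The first identity below is \cite[Lemma~3.1]{AD}; we include a proof.

\begin{lemma}\label{lem:sums}
We have
\begin{align}
B_c(n)&=e\left(-\tfrac18\right)S(\mu_0,\mu,2c)&&\text{for all }c\geq1,\label{eq:B}\\
\frac{S(\mu,\mu,c)}c&=\frac{1+i}2\cdot\frac{W(18c)}{\sqrt{18c}}&&\text{if }24\mid c.\label{eq:SW}
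\end{align}
\end{lemma}

\begin{proof}
Replacing $d$ by $-d$ and using $s(-d,2c)=-s(d,2c)$, we obtain
\[
B_c(n)=\sumstar_{d\bmod 2c}\kappa\,e^{-\pi is(d,2c)}e\pfrac{dn}{2c},\qquad
\kappa=\begin{cases}(-1)^{(c+1)/2}&\text{if $c$ is odd},\\
(-1)^{c/2}\,i^{-d}&\text{if $c$ is even}.\end{cases}
\]
On a matrix with bottom row $(2c,d)$, the value of $\xi$ is $i^{-c}$ for odd $c$ and
$(-1)^{c/2}i^{\,d-1}$ for even $c$. In both cases $\kappa=-i\xi$, so \eqref{eq:eta1} gives
\eqref{eq:B}.

Suppose that $24\mid c$. In $S(\mu,\mu,c)$ let $d>0$ run over the reduced residues modulo $72c$,
which counts each term $72$ times, and choose $a$ with $ad\equiv1\pmod{72c}$. Then $72\mid b$, and
\eqref{eq:eta2} gives
\[
\nu\mat abcd=\pfrac cd e\pfrac{3(d-1)}8=\pfrac{72c}d\varepsilon_d ,
\]
as one sees by checking $d$ modulo $8$. Since $\mu=\Delta/72$, it follows that $72\,S(\mu,\mu,c)$
is the left side of \eqref{eq:kohnen} with $m=18c$.
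\end{proof}

\section{An estimate on average over the level}\label{sec:level}

\begin{theorem}\label{thm:level}
Let $X\geq\max(2,\gamma\sqrt n)$ and $P:=X^{1/7}$. Let $\cP$ be the set of primes $p\in(P,2P]$
with $p\nmid 6D$. For $M\leq X^2$ and real $\lambda$ with $|\lambda|\leq\Delta$, we have
\[
\sum_{p\in\cP}\ \sum_{\substack{m\leq M\\ 432p\mid m}}\frac{W(m)}{\sqrt m}\,e\pfrac\lambda m
\ll X^{1+\ep}P^{-\frac12}=P^{\frac{13}2}X^\ep .
\]
\end{theorem}

We first make the dependence of $W(pk)$ on $p$ explicit. For $p\in\cP$ put
\[
\omega_p(k):=\chi(p)\bigl(1+e(-\Delta\bar k/p)\bigr)\quad\text{if }p\nmid k,\qquad
\omega_p(k):=0\quad\text{if }p\mid k .
\]
In the estimates we use only that $\omega_p$ is bounded and has period $p$.

\begin{lemma}\label{lem:W}
For all $m$ we have $|W(m)|\leq\tau(m)(m,\Delta)$. If $p\in\cP$ and $p\nmid k$, then
$W(pk)=\sum_{rs=k}T_p(r,s)$, where
\[
T_p(r,s):=e\pfrac\Delta{2pk}\omega_p(k)
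\sumstar_{\substack{y\bmod r\\ r\mid s+\Delta y}}\chi\pfrac{s+\Delta y}r e\pfrac{\overline{py}}r .
\]
Moreover $T_p(s,r)=\overline{T_p(r,s)}$.
\end{lemma}

\begin{proof}
In the definition of $W(m)$ write $b=\Delta+2j$, so that $j$ runs modulo $m$ with
$m\mid j(j+\Delta)$. Write $j/m=u/r$ in lowest terms, so that $m=rs$ and $j=su$. The condition on
$j$ becomes $su+\Delta=rv$ for some integer $v$. Hence $W(m)=\sum_{rs=m}T(r,s)$, with
\[
T(r,s):=\sum_{\substack{(u,v)\in\Z^2/(r,s)\Z\\ rv-su=\Delta}}
\chi\bigl([rs,\,rv+su,\,uv]\bigr)\,e\pfrac{rv+su}{2rs}.
\]
We have dropped the condition that $u$ be prime to $r$, since a common factor would divide both
the form and $\Delta$. The substitution $(u,v)\mapsto(-v,-u)$ changes only the sign of the middle
coefficient, and so shows that $T(s,r)=\overline{T(r,s)}$.

The form factors as $(rx_1+ux_2)(sx_1+vx_2)$. When $u$ is prime to $r$, choose $x,y$ with
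$rx+uy=1$ and put $t:=sx+vy=(s+\Delta y)/r$. The unimodular substitution $z_1=rx_1+ux_2$,
$z_2=-yx_1+xx_2$ turns the form into $z_1(tz_1+\Delta z_2)$, so its character is $\chi(t)$. Also
$(rv+su)/2rs=\Delta/2rs+u/r$. Since $y\equiv\bar u\pmod r$, we find that
\begin{equation}\label{eq:T}
T(r,s)=e\pfrac\Delta{2rs}\sumstar_{\substack{y\bmod r\\ r\mid s+\Delta y}}
\chi\pfrac{s+\Delta y}r e\pfrac{\bar y}r .
\end{equation}
This sum has at most $(r,\Delta)$ terms, which proves the bound for $W(m)$.

It remains to show that $T(r,ps)+T(pr,s)=T_p(r,s)$ when $p\nmid k=rs$. In \eqref{eq:T} for
$T(r,ps)$, replace $y$ by $py$. This gives the part $\chi(p)$ of $\omega_p(k)$. In \eqref{eq:T}
for $T(pr,s)$ we must have $y\equiv-s\bar\Delta\pmod p$, and then
\[
\chi\pfrac{s+\Delta y}{pr}=\chi(p)\chi\pfrac{s+\Delta y}r,\qquad
e\pfrac{\bar y}{pr}=e\pfrac{\overline{py}}r e\pfrac{\overline{ry}}p
=e\pfrac{\overline{py}}r e\pfrac{-\Delta\bar k}p .
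\]
This gives the other part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Note that $\Delta\ll X^2=P^{14}$. Write $m=pk$, so that $432\mid k$ and $k\leq P^{13}$. By the
first statement of Lemma~\ref{lem:W} and the bound
$\sum_{k\leq K}(k,\Delta)k^{-1/2}\ll\tau(\Delta)\sqrt K$, the terms with $k\leq P^{12}$
contribute $O(P^{13/2}X^\ep)$, and those with $p\mid k$ contribute $O(P^6X^\ep)$.

Divide the remaining terms into $O(\log X)$ ranges $K<k\leq2K$ with $P^{12}\leq K\leq P^{13}$, and
apply the lemma. The terms with $r>s$ are the conjugates of those with $r<s$ and with $\lambda$
replaced by $-\lambda$. So it is enough to bound
\[
\Sigma:=\sum_{r\leq\sqrt{2K}}\ \sum_{\substack{s\in\mathcal I_r\\ 432\mid rs}}\ 
\sumstar_{\substack{y\bmod r\\ r\mid s+\Delta y}}\chi\pfrac{s+\Delta y}r
\sum_{\substack{p\in\cP\\ p\nmid r}}\omega_p(rs)h_p(rs)\,e\pfrac{\overline{py}}r .
\]
Here $\mathcal I_r$ is a subinterval of $(K/r,2K/r]$, and
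\[
h_p(k):=(pk)^{-\frac12}e\pfrac{\Delta/2\pm\lambda}{pk}\quad\text{if }pk\leq M,\qquad
h_p(k):=0\quad\text{otherwise}.
\]
Put $V:=X^2/(PK)=P^{13}/K$, so that $1\leq V\leq P$. On $(K,2K]$ we have $|h_p|\leq(PK)^{-1/2}$,
and the phase of $h_p$ is monotone and varies by $O(V)$. Partial summation therefore removes the
weight $h_p$ at the cost of a factor $O(V(PK)^{-1/2})$, and the weight $h_p\overline{h_{p'}}$ at
the cost of a factor $O(V/(PK))$. Write $\Sigma=\Sigma_1+\Sigma_2$ according as $r\leq P$ or $r>P$.

\smallskip
\emph{Small values of $r$.}
Fix $p$, $r$ and $y$, and write $s=rt-\Delta y$, so that $t$ runs over an interval. Fix also the
class of $t$ modulo $432p$. There are $O(P^4)$ choices in all. The value of $\omega_p(rs)$, the
condition $432\mid rs$, and the first factor of $\chi(t)=\pfrac t3\pfrac tD$ are now fixed. Since
$(432p,D)=1$, the P\'olya--Vinogradov inequality bounds the partial sums of $\pfrac tD$ along the
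class by $O(X^{1+\ep})$. Thus
\[
\Sigma_1\ll P^4\,V(PK)^{-\frac12}X^{1+\ep}=P^4V^{\frac32}X^\ep\leq P^{\frac{11}2}X^\ep .
\]

\emph{Large values of $r$.}
Given $r$ and $y$, there are at most $2K/r^2+1\leq4K/r^2$ values $s\in\mathcal I_r$ with
$r\mid s+\Delta y$. So there are $O(K\log X)$ triples $(r,s,y)$. Apply the Cauchy--Schwarz
inequality to the sum over these triples, discard the condition $432\mid rs$, and expand the square
as a sum over $p,p'\in\cP$. The terms $p=p'$ of the expanded sum total
$O(P\cdot K\log X/(PK))=O(\log X)$. Hence
\begin{equation}\label{eq:cauchy}
|\Sigma_2|^2\ll KX^\ep\Biggl(1+\sum_{p\neq p'}\ \sum_{\substack{P<r\leq\sqrt{2K}\\ (r,pp')=1}}
\Biggl|\sum_{s\in\mathcal I_r}\bigl(\omega_ph_p\overline{\omega_{p'}h_{p'}}\bigr)(rs)\,E(s)\Biggr|\Biggr),
\end{equation}
where, with $\ell\equiv\bar p-\overline{p'}\pmod r$,
\[
E(s):=\sumstar_{\substack{y\bmod r\\ r\mid s+\Delta y}}e\pfrac{\ell\bar y}r
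=\frac1r\sum_{j\bmod r}\Kl(j\Delta,\ell;r)\,e\pfrac{js}r .
\]
Note that $(\ell,r)=(p-p',r)$. Let $s$ run over $L$ consecutive terms of a progression with
difference $pp'$. For $j\not\equiv0\pmod r$ the sum of $e(js/r)$ is $O(\|jpp'/r\|^{-1})$, where
$\|\cdot\|$ is the distance to the nearest integer. These bounds add up to $O(r\log r)$, so
\eqref{eq:weil} gives
\[
\sum_sE(s)\ll(p-p',r)\bigl(L/r+r^{\frac12+\ep}\bigr).
\]
The factor $\omega_p\overline{\omega_{p'}}(rs)$ is constant on each of the $pp'$ classes of $s$
modulo $pp'$. The inner sum in \eqref{eq:cauchy} is therefore
\[
\ll\frac V{PK}\,(p-p',r)\left(\frac K{r^2}+P^2r^{\frac12+\ep}\right).
\]
We have $\sum_{p\neq p'}(p-p',r)\ll P^2\tau(r)$. Summing over $r$, we conclude that
\[
|\Sigma_2|^2\ll\left(K+VP\left(\frac KP+P^2K^{\frac34}\right)\right)X^\ep
=\bigl(K+P^{13}+P^{16}K^{-\frac14}\bigr)X^\ep\ll P^{13}X^\ep. \qedhere
\]
\end{proof}

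\section{Poincar\'e series and the proof of Theorem~\ref{thm:main}}\label{sec:main}

We deduce Theorem~\ref{thm:main} from a bound for dyadic blocks.

\begin{theorem}\label{thm:block}
For $X\geq\gamma\sqrt n$ and $1<\theta\leq2$ we have
\[
\sum_{\substack{X<c\leq\theta X\\ 2\mid c}}S(\mu_0,\mu,c)\ll X^{\frac32-\frac1{42}+\ep}.
\]
\end{theorem}

The following inequality connects this sum with Theorem~\ref{thm:level}.

\begin{proposition}\label{prop:inner}
Let $X$ and $\theta$ be as above, and let $1/X\leq\delta\leq1/100$. There is a number $I$ such that
\begin{equation}\label{eq:I}
\sum_{\substack{X<c\leq\theta X\\ 2\mid c}}S(\mu_0,\mu,c)=\delta^{-2}I+O\bigl(\delta X^{\frac32+\ep}\bigr)
\end{equation}
and such that $|I|^2\ll p\,\cN_p$ for every prime $p$. Here $\cN_p$ is the nonnegative quantity
\begin{multline}\label{eq:N}
\cN_p:=\left(1+\tfrac\delta2\right)\delta^2X^2\\
+2\operatorname{Re}\iint_{[X,(1+\delta)X]^2}\ \sum_{\substack{0<c\leq\delta vw\\ 24p\mid c}}
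\frac{S(\mu,\mu,c)}c\left(\delta-\frac c{vw}\right)
e\left(-\frac\mu c\left(\frac vw+\frac wv\right)\right)dv\,dw .
\end{multline}
\end{proposition}

\begin{proof}
The matrices in $\SL_2(\R)$ with positive lower right entry are
\[
g(x,v,t):=\bn(x)\mat{1/v}0{vt}v,\qquad x,t\in\R,\quad v>0 .
\]
We normalize the Haar measure on the unimodular group $G$ to be $v\,dx\,dv\,dt$ on these elements.
Define two functions on $G$ by
\begin{align*}
\phi_1\mat abcd&:=e\left(\mu_0\frac ac+\frac\mu{X^2}\cdot\frac dc\right)
&&\text{if }1<c\leq\theta\text{ and }0<d\leq c,\\
\phi_2\bigl(g(x,v,t)\bigr)&:=e(\mu x)&&\text{if }X\leq v\leq(1+\delta)X\text{ and }0\leq t\leq\delta .
\end{align*}
Both vanish at all other elements, and in particular at nonprincipal lifts. We have
$\phi_j(\bn(x)g)=e(\mu'x)\phi_j(g)$, with $\mu'=\mu_0$ for $j=1$ and $\mu'=\mu$ for $j=2$. So we
may form
\[
F(g):=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma_2}\nu(\sigma)\phi_1(\sigma g),\qquad
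H_p(g):=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma_{24p}}\nu(\sigma)\phi_2(\sigma g),
\]
which transform with the character $\bar\nu$ under $\Gamma_2$ and $\Gamma_{24p}$ respectively.

For fixed $g$, the bottom rows of $\sigma g$ in the nonzero terms of $F$ are distinct primitive
vectors of the lattice $\Z^2g$. They lie in the positive quadrant and have length less than $3$.
Any two have determinant at least $1$ in absolute value, so the angle between them is at least
$1/9$. Hence $F\ll1$. The same argument shows that $H_p$ is bounded in terms of $X$, so everything
below converges absolutely. Define
\[
I:=\int_{\Gamma_\infty\backslash G}F\,\overline{\phi_2}=\int_{\Gamma_{24p}\backslash G}F\,\overline{H_p},
\]
where the second expression unfolds to the first. The volume of $\Gamma_{24p}\backslash G$ is
$O(p)$. By the Cauchy--Schwarz inequality and another unfolding,
\begin{equation}\label{eq:CS}
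|I|^2\ll p\int_{\Gamma_{24p}\backslash G}|H_p|^2=p\int_{\Gamma_\infty\backslash G}H_p\,\overline{\phi_2}.
\end{equation}
It remains to compute the two integrals over $\Gamma_\infty\backslash G$.

\smallskip
\emph{Double cosets.}
In either integral, a double coset $\Gamma_\infty\sigma\Gamma_\infty$ with lower left entry
$c\neq0$ contributes
\begin{equation}\label{eq:coset}
\nu(\sigma)\int_G\phi_j(\sigma g)\overline{\phi_2(g)}\,dg .
\end{equation}
Suppose that $c>0$. The principal lift of $\smat abcd$ is $\bn(a/c)\bw(c)\bn(d/c)$, and as matrices
\begin{equation}\label{eq:prod}
\bw(c)\,g(x,v,t)=\mat{-vt/c}{-v/c}{c/v+cxvt}{cxv}=:\mat{a'}{b'}{c'}{d'} .
\end{equation}
Only the case $t\geq0$, $d'>0$ matters, and then \eqref{eq:prod} also holds in $G$. Indeed, with
$g=g(x,v,t)$, the number $\arg(c\cdot gi)+\arg(vti+v)$ lies in $(0,3\pi/2)$ and is an argument of
the first quadrant point $c'i+d'$, so it is the principal argument. It follows that nonprincipal
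$\sigma$ contribute nothing. Replacing $g$ by $\bn(-d/c)g$ in \eqref{eq:coset} and summing over
$d\bmod c$, we see that the double cosets with lower left entry $c$ contribute
$S(\mu',\mu,c)J_j(c)$, where
\[
J_j(c):=\int_0^\delta\!\int_X^{(1+\delta)X}\!\!\int_\R\phi_j\mat{a'}{b'}{c'}{d'}e(-\mu x)\,v\,dx\,dv\,dt .
\]

\emph{The integral $I$.}
For any $\sigma$ with lower left entry $c$, the bottom row $(c',d')$ of $\sigma g(x,v,t)$ satisfies
$c'-td'=c/v$. On the support of $\phi_1$ this is positive, so only $c>0$ occurs. In $J_1(c)$ put
$x=y/v^2$. The measure becomes $dy\,dv\,dt/v$, and
\[
c'=\frac{c(1+ty)}v,\qquad \frac{d'}{c'}=\frac y{1+ty},\qquad \frac{a'}{c'}=-\frac{v^2t}{c^2(1+ty)} .
\]
The support conditions read $0<y\leq1/(1-t)$ and $1<c'\leq\theta$. The first gives
$c'=(c/X)(1+O(\delta))$, and then the second gives $c\asymp X$. Since $\mu\ll X^2$, the integrand
on its support is
\[
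e\left(\mu_0\frac{a'}{c'}+\frac{\mu y}{X^2}\left(\frac1{1+ty}-\frac{X^2}{v^2}\right)\right)=1+O(\delta).
\]
Thus $J_1(c)=\delta^2(1+O(\delta))$ for $X<c\leq\theta X$ and $J_1(c)=0$ for other $c$, except for
$O(\delta X)$ values of $c$ near the two endpoints, where $J_1(c)\ll\delta^2$. By \eqref{eq:B} and
\eqref{eq:lehmer} we have $S(\mu_0,\mu,c)\ll c^{1/2+\ep}$, and \eqref{eq:I} follows.

\smallskip
\emph{The norm of $H_p$.}
In the last integral of \eqref{eq:CS}, the only coset with $c=0$ which contributes is
$\Gamma_\infty$. It gives $\delta\int_X^{(1+\delta)X}v\,dv$, the first term of \eqref{eq:N}. For
$j=2$, replacing $\sigma$ by $\sigma^{-1}$ conjugates \eqref{eq:coset}, so the terms $c<0$ give the
conjugate of the terms $c>0$. For $c>0$ put $w=cxv$, so that $v\,dx=dw/c$. The matrix
\eqref{eq:prod} is then $g\bigl(-\frac v{cw},\,w,\,t+\frac c{vw}\bigr)$, and therefore
\[
J_2(c)=\frac1c\iint_{[X,(1+\delta)X]^2}\max\left(0,\delta-\frac c{vw}\right)
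e\left(-\frac\mu c\left(\frac vw+\frac wv\right)\right)dv\,dw .
\]
Hence $\int|H_p|^2=\cN_p$, and the proposition follows from \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We may suppose that $X$ is large. Take $\delta:=X^{-1/42}$, and let $P$ and $\cP$ be as in
Theorem~\ref{thm:level}. Sum \eqref{eq:N} over $p\in\cP$ and insert \eqref{eq:SW}. In terms of
$m=18c$, the conditions of summation are $432p\mid m$ and $m\leq18\delta vw$, and we have
$18\delta vw\leq X^2$. The exponential is $e(\lambda/m)$ with $\lambda=-18\mu(v/w+w/v)$, so
$|\lambda|\leq72\mu=\Delta$. The weight $\delta-c/vw$ is monotone and lies in $[0,\delta]$. By
Theorem~\ref{thm:level} and partial summation,
\[
\sum_{p\in\cP}\cN_p\ll P\delta^2X^2+\delta^3X^{3+\ep}P^{-\frac12}.
\]
Since $D\ll P^{14}$, only $O(1)$ primes in $(P,2P]$ divide $6D$. Chebyshev's estimate then gives
$\sum_{p\in\cP}1/p\gg1/\log X$, and Proposition~\ref{prop:inner} yields
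\[
\sum_{\substack{X<c\leq\theta X\\ 2\mid c}}S(\mu_0,\mu,c)
\ll\left(\delta X^{\frac32}+\delta^{-\frac12}P^{-\frac14}X^{\frac32}+\delta^{-1}P^{\frac12}X\right)X^\ep .
\]
The first two terms in parentheses equal $X^{3/2-1/42}$, and the third is smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $I_{1/2}(x)=\sqrt{2/(\pi x)}\sinh x$, the $c$th term of \eqref{eq:exact} is $B_c(n)\rho(c)$,
where
\begin{equation}\label{eq:rho}
\rho(c):=\sqrt{\frac{24}{Dc}}\,\sinh\pfrac{\pi\sqrt D}{12c}.
\end{equation}
This function is positive and decreasing, and $\rho(c)\ll c^{-3/2}$ for $c\geq\gamma\sqrt n$. For
$N\geq\gamma\sqrt n$, partial summation with \eqref{eq:B} and Theorem~\ref{thm:block} (for $X=2N$)
gives
\[
\sum_{N<c\leq2N}B_c(n)\rho(c)\ll N^{-\frac1{42}+\ep}.
\]
Summing over $N=2^j\gamma\sqrt n$ with $j\geq0$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:abs}}\label{sec:abs}

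Now let $n\geq1$ be arbitrary. As in \cite{AD} we consider the primes $p\geq5$ with
$\pfrac{-D}p=1$, but we use the term $c=2p$ together with the term $c=p$. Selberg's formula
\cite{Whi} states that for every integer $n'$,
\[
A_c(n')=\sqrt{\frac c{48}}\sum_{\substack{x\bmod 24c\\ x^2\equiv1-24n'\ (24c)}}\pfrac{12}x e\pfrac x{12c}.
\]
Let $c=kp$ with $k\in\{2,4\}$, and let $n'\equiv n\pmod p$. Choose $u$ with
$(96u)^2\equiv-D\pmod p$, and write $x=px_1+24kx_2$ with $x_1\bmod 24k$ and $x_2\bmod p$. Since
$p^2\equiv1\pmod{24}$, the congruence for $x$ is equivalent to $x_1^2\equiv1-24n''\pmod{24k}$, for
a suitable integer $n''$, together with $x_2\equiv\pm4u/k\pmod p$. The sum therefore factors, and
\[
A_{kp}(n')=2\sqrt p\pfrac{12}pA_k(n'')\cos\pfrac{16\pi u}{kp}.
\]
Since $s(1,2)=0$ and $s(\pm1,4)=\pm\frac18$, we have $A_2(n'')=\pm1$ and
$A_4(n'')=2\cos\left(\frac\pi8-\frac{\pi n''}2\right)$. Both exceed $\frac12$ in absolute value.
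Now $B_p(n)=\pm A_{2p}(n)$ and $B_{2p}(n)=-A_{4p}(n-p)$. With $\beta:=4\pi u/p$ it follows that
\[
|B_p(n)|+|B_{2p}(n)|\geq\sqrt p\,\bigl(|\cos2\beta|+|\cos\beta|\bigr)\geq\tfrac12\sqrt p,
\]
because $\cos2\beta=2\cos^2\beta-1$. By \eqref{eq:rho} we have $\rho(c)\geq c^{-3/2}$ for all $c$.
So the absolute values of the terms $c=p$ and $c=2p$ of \eqref{eq:exact} have sum $\gg1/p$. This
applies to every prime $p\equiv1\pmod{4D}$, and the reciprocals of these primes have a divergent
sum by Dirichlet's theorem. \qed

\end{document}
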